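\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A zero-one law for the real rank of random tensors from a random matrix duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real tensor with independent Gaussian entries may take more than one rank with positive probability. We find the limits of these probabilities for all formats $n_1\times\cdots\times n_k\times\ell$ with generic complex rank $\ell$. With probability tending to one the real rank is also $\ell$, except for the families $2\times n\times n$, $3\times n\times(2n-1)$ and $2\times2\times n\times(3n-1)$, where it is $\ell+1$. This follows from a law of large numbers for the number of real rank one tensors in a random subspace. The same law is proved for $n\times n$ matrices of any rank up to $(1-\delta)n$. As a consequence, the Eldar--Needell--Plan count of Gaussian measurements for real low rank matrix recovery cannot be lowered by even one, with probability tending to one. The main tool is a duality which expresses a joint moment of two correlated determinants as an explicit power times a gap probability. It is the real counterpart of an identity for the Coulomb gas on a sphere with two external charges.
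\end{abstract}

\section{Introduction}
\subsection{Outline of the problem and the zero-one law}

The rank of a tensor is the least number of decomposable tensors of which it is the sum. Over $\mathbb C$, almost all tensors of a given format have the same rank, called the generic rank. Over $\R$, several ranks may each occupy a set of positive measure, and these are called typical ranks. Kruskal \cite{Kr89} found by simulation that a real Gaussian $2\times2\times2$ tensor has rank 2 about 79\% of the time and rank 3 otherwise. Our concern is with the behaviour of such probabilities when the format is large.

Let $k\ge2$ and $2\le n_1\le\cdots\le n_k$, and set
\begin{equation}\label{1.1}
N=\prod_{i=1}^k n_i,\qquad D=\sum_{i=1}^k(n_i-1),\qquad \ell_0=N-D.
\end{equation}
Let $\mathcal T$ be an $n_1\times\cdots\times n_k\times\ell$ tensor with independent standard real Gaussian entries, where $\ell\le N$. Its $\ell$ slices span a uniformly distributed subspace $W$ of $\R^{n_1}\otimes\cdots\otimes\R^{n_k}=\R^N$. The rank of $\mathcal T$ is the least number of rank one elements of $\R^N$ whose span contains $W$, so it is at least $\ell$. The generic complex rank equals $\ell$ exactly when $\ell_0\le\ell\le N$. Throughout this range the real rank obeys a zero-one law.

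\begin{prop}\label{P1.1}
Take any sequence of formats with $\ell_0\le\ell\le N$ and $D\to\infty$, the number of factors $k$ being allowed to vary. With probability tending to one, the real rank of $\mathcal T$ is $\ell+1$ if the format is one of
\begin{equation}\label{1.2}
2\times n\times n,\qquad 3\times n\times(2n-1),\qquad 2\times2\times n\times(3n-1),
\end{equation}
and it is $\ell$ otherwise.
\end{prop}

No almost sure statement of this kind is possible. For example, let $4$ divide $n$. The kernel of quaternion multiplication $\R^4\otimes\R^n\to\R^n$ contains no rank one element, and neither does any nearby subspace. Hence the formats $4\times n\times\ell$ with $3n-2\le\ell\le3n$ have rank greater than $\ell$ with positive probability, however large $n$ is.

Behind Proposition \ref{P1.1} is a counting problem. Let $M=-M$ be a smooth $D$-dimensional submanifold of the unit sphere of $\R^N$, with finite volume $|M|$. Let $W$ be a uniformly distributed subspace of codimension $D$, and define
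\begin{equation}\label{1.3}
Z=\tfrac12\#(M\cap W),\qquad \mu=\E Z=\frac{|M|}{|S^D|}.
\end{equation}
The evaluation of the mean is the Crofton formula. For a complex variety the corresponding count is its degree and does not fluctuate. We show that in two basic cases the real count is asymptotically deterministic too.

\begin{prop}\label{P1.2}
In each of the following settings $\mu\to\infty$, and $Z/\mu\to1$ in $L^2$.
\begin{enumerate}
\item[(a)] $M$ consists of the rank one tensors of unit norm in $\R^{n_1}\otimes\cdots\otimes\R^{n_k}$, and $D\to\infty$.
\item[(b)] $M$ consists of the real $n\times n$ matrices of rank $r$ and unit Frobenius norm, so that $N=n^2$ and $D=r(2n-r)-1$. Here $n\to\infty$ and $1\le r\le(1-\delta)n$, with $\delta>0$ fixed.
\end{enumerate}
\end{prop}

\begin{cor}\label{C1.1}
Fix $\delta>0$, and let $n\to\infty$ with $1\le r\le(\frac12-\delta)n$. Let $\mathcal A:\R^{n\times n}\to\R^m$ be a linear map with independent standard Gaussian coefficients. If $m<4nr-4r^2$, the probability that $\mathcal A$ is injective on the matrices of rank at most $r$ tends to zero.
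\end{cor}

For $m\ge4nr-4r^2$ injectivity holds almost surely \cite{ENP12}, so the transition takes place within a single measurement.

\subsection{Relationship to earlier work}

The rank probabilities for $2\times2\times2$ and $2\times3\times3$ tensors were computed by Bergqvist \cite{Be13}. Bergqvist and Forrester \cite{BF11} treated $2\times n\times n$ for all $n$, so the first family in (\ref{1.2}) is due to them. In that case $Z$ is the number of real eigenvalues in the real spherical ensemble, for which the mean and the full distribution are known \cite{EKS94,FM12}.

For other formats of order three, much is known about which ranks are typical, in particular through the link with nonsingular bilinear maps \cite{Fr12,SMS17}. The closest work to ours is that of Breiding, Eggleston and Rosana \cite{BER25}. For $k=2$ they expressed the rank probabilities through the real points of random linear sections, computed $\mu$, and gave heuristics for large formats. The mean alone cannot show that $Z$ is large with high probability, or even that it is nonzero. To our knowledge, the limits in Proposition \ref{P1.1} were previously known only for $2\times n\times n$ and for formats with a single typical rank.

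Eldar, Needell and Plan \cite{ENP12} conjectured that their number $4nr-4r^2$ is optimal. Xu \cite{Xu18} proved this over $\mathbb C$, and over $\R$ for special pairs such as $n=2^j+r$. He also found 11 real measurements which are injective for $(n,r)=(4,1)$, so the real conjecture fails as a statement about all measurement maps. Corollary \ref{C1.1} shows that it holds with high probability for Gaussian maps, with no arithmetic condition. The question has the same form as the one raised for phase retrieval by the example of Vinzant \cite{Vi15}.

Our approach is suggested by the work of Byun, Forrester and Lahiry \cite{BFL25} on the Coulomb gas on a sphere with two external charges. Using a duality from \cite{Fo25}, they write its partition function as an elementary factor times a gap probability of the Jacobi unitary ensemble. Their identity can be restated for two $n\times n$ complex Ginibre matrices $A,B$ whose corresponding entries have correlation $q$. For integers $K\ge r\ge1$, and in their notation for the gap probability, it reads
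\begin{equation}\label{1.4}
\frac{\E\,|\det A|^{2K}|\det B|^{2r}}{\E|\det A|^{2K}\;\E|\det B|^{2r}}
=(1-q^2)^{-Kr}\,E\big(0,(1-q^2,1);{\rm JUE}_{r,(K-r,n)}\big).
\end{equation}
In \cite{BFL25} the point is that the last factor is close to one when the charges are well separated. We use in addition that it never exceeds one. The elementary factor is then an upper bound which is both uniform and asymptotically exact. A bound of this quality, for real matrices and first powers, is what the second moment of $Z$ requires.

The second moment Kac--Rice method for a growing number of equations was applied to Kostlan polynomial systems by Wschebor \cite{Ws05} and Subag \cite{Su23}. We also use the minimality of real determinantal varieties, established in \cite{BCH21,Ko21}.

\subsection{Summary of the method and outline}

The real counterpart of (\ref{1.4}) is derived in \S\ref{S2}, together with the bounds it implies. In \S\ref{S3} we express $\E Z(Z-1)$ through correlated determinants, and prove Proposition \ref{P1.2}(a) when $k$ is small compared to $D$. A criterion for minimal submanifolds is given in \S\ref{S4}, and it covers the remaining cases of Proposition \ref{P1.2}. Proposition \ref{P1.1} and Corollary \ref{C1.1} are deduced in \S\ref{S5}. Appendix A estimates an integral, and Appendix B recalls how $Z$ determines the rank.

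Formats with $\ell$ much smaller than $\ell_0$, such as $n\times n\times n$, are not treated. Neither are matrices of corank $o(n)$ in Proposition \ref{P1.2}(b).

\section{Duality identity for two real determinants}\label{S2}
\subsection{Preliminaries}

Let $A,B$ be $D\times D$ real standard Gaussian matrices. Suppose the pairs $(a,b)$ of corresponding rows are independent and jointly Gaussian with $\E\,a^Tb=Q$, where $\|Q\|\le1$. For $s>0$ define
\begin{equation}\label{2.1}
R_D^{(s)}(Q)=\frac{\E\,|\det A|^s|\det B|^s}{(\E|\det A|^s)^2},\qquad R_D=R_D^{(1)}.
\end{equation}
This is a continuous function of the singular values of $Q$.

For a partition $\kappa$, write $\kappa_1'$ for its number of parts, $C_\kappa$ for the zonal polynomial, and $[a]_\kappa=\prod_i(a-\frac{i-1}2)_{\kappa_i}$. Hypergeometric functions of a $D\times D$ matrix are defined by
\[
{}_pF_q(a_1,\dots,a_p;b_1,\dots,b_q;X)=\sum_{\kappa_1'\le D}
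\frac{[a_1]_\kappa\cdots[a_p]_\kappa}{[b_1]_\kappa\cdots[b_q]_\kappa}\frac{C_\kappa(X)}{|\kappa|!}.
\]
We need the following facts from \cite[Ch.~7]{Mu82}. In them $U$ is Haar distributed on $O(D)$, $Y$ is a standard Wishart matrix with $\nu>D-1$ degrees of freedom, and $e_\kappa>0$ does not depend on $D$:
\begin{gather}
\E\,e^{\Tr UX}={}_0F_1(\tfrac D2;\tfrac14XX^T),\qquad
\E\,C_\kappa(SY)=2^{|\kappa|}[\tfrac\nu2]_\kappa C_\kappa(S),\label{2.2}\\
{}_2F_1(a,b;c;X)=\det(\mathbb I-X)^{c-a-b}\,{}_2F_1(c-a,c-b;c;X),\label{2.3}\\
{}_1F_0(a;X)=\det(\mathbb I-X)^{-a},\qquad
C_\kappa(\mathbb I_D)=|\kappa|!\,e_\kappa[\tfrac D2]_\kappa.\label{2.4}
\end{gather}
Here $S$ is symmetric, and in (\ref{2.3}), (\ref{2.4}) $X$ is symmetric with $\|X\|<1$. With $\Delta_j$ the $j$-th leading principal minor and $\kappa_1'\le D$, we also have \cite[Ch.~XI]{FK94}
\begin{equation}\label{2.5}
\phi_\kappa(S):=\frac{C_\kappa(S)}{C_\kappa(\mathbb I_D)}
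=\E\prod_{j=1}^D\Delta_j(U^TSU)^{\kappa_j-\kappa_{j+1}}.
\end{equation}

\subsection{The identity}

\begin{prop}\label{P2.1}
The weights $w_\kappa=[-s/2]_\kappa^2\,e_\kappa\ge0$ do not depend on $D$. For $0\le t<1$ and $\|Q\|<1$ they satisfy
\begin{equation}\label{2.6}
\sum_\kappa w_\kappa t^{|\kappa|}=(1-t)^{-s^2/2},\qquad
R_D^{(s)}(Q)=\sum_{\kappa_1'\le D}w_\kappa\,\phi_\kappa(QQ^T).
\end{equation}
In particular, if $\kappa$ is a random partition with law proportional to $w_\kappa q^{2|\kappa|}$, then
\begin{equation}\label{2.7}
R_D^{(s)}(q\mathbb I)=(1-q^2)^{-s^2/2}\,\Pr(\kappa_1'\le D).
\end{equation}
\end{prop}

\begin{proof}
We may take $Q$ diagonal. In the joint density of $(A,B)$, multiply both matrices on the right by $(\mathbb I-Q^2)^{1/2}$. This change of variables gives
\[
\E\,|\det A|^s|\det B|^s=\det(\mathbb I-Q^2)^{D/2+s}\;
\E_0\,|\det A|^s|\det B|^se^{\Tr AQB^T},
\]
where $A,B$ are independent under $\E_0$. Replace $A$ by $UA$ and average over $U$. By (\ref{2.2}) the exponential becomes ${}_0F_1(\frac D2;\frac14QA^TAQB^TB)$, a series of nonnegative terms. Under the weights $|\det A|^s$ and $|\det B|^s$, the matrices $A^TA$ and $B^TB$ are Wishart with $D+s$ degrees of freedom. Two applications of the second formula in (\ref{2.2}), followed by (\ref{2.3}), yield
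\begin{equation}\label{2.8}
R_D^{(s)}(Q)=\det(\mathbb I-Q^2)^{D/2+s}\,{}_2F_1(\tfrac{D+s}2,\tfrac{D+s}2;\tfrac D2;Q^2)
={}_2F_1(-\tfrac s2,-\tfrac s2;\tfrac D2;Q^2).
\end{equation}
By the value of $C_\kappa(\mathbb I_D)$ in (\ref{2.4}), this is the second formula of (\ref{2.6}).

Next, the coefficient of $t^j$ in ${}_1F_0(a;t\mathbb I_D)=(1-t)^{-aD}$ shows that
\[
\sum_{|\kappa|=j}[a]_\kappa[b]_\kappa\,e_\kappa=\frac{(2ab)_j}{j!}
\]
whenever $2b=D$ is an integer at least $j$. Both sides are polynomials in $b$, so the equality holds for all $b$. Taking $a=b=-s/2$ gives the first formula of (\ref{2.6}). Finally (\ref{2.7}) follows from $\phi_\kappa(q^2\mathbb I)=q^{2|\kappa|}$.
\end{proof}

\begin{remark}
The ingredients of this proposition are known. The evaluation (\ref{2.8}) is a case of a Wishart moment formula in \cite{GOR25}. The random partition is a $z$-measure with Jack parameter \cite{BO05}, and for relations between such discrete log-gases and continuous ensembles see \cite{FR05}. What we take from (\ref{2.7}), as from (\ref{1.4}), is that the matrix size enters only through a probability.
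\end{remark}

\subsection{First consequences}

\begin{cor}\label{C2.1}
Let $q_1,\dots,q_D\in[0,1]$ be the singular values of $Q$, in any order.
\begin{enumerate}
\item[(i)] For $3\le j\le D$,
\[
R_D(Q)\le\Big(\frac{D-2}{j-2}\Big)^{1/2}\,\frac1j\sum_{i=1}^j(1-q_i^2)^{-1/2}.
\]
\item[(ii)] If $\sigma:=D-\Tr QQ^T>3$, then $R_D(Q)\le(D/(\sigma-3))^{1/2}$.
\item[(iii)] For every $Q$, $R_D(Q)\le(\pi(D+1)/2)^{1/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $u$ be uniform on $S^{D-1}$ and let $S\ge0$. By Hadamard's inequality, the integrand in (\ref{2.5}) is at most $\prod_i(U^TSU)_{ii}^{\kappa_i}$. H\"older's inequality then gives $\phi_\kappa(S)\le\E(u^TSu)^{|\kappa|}$. Insert this in (\ref{2.6}) with $s=1$ and drop the restriction $\kappa_1'\le D$. The result is
\begin{equation}\label{2.9}
R_D(Q)\le\E\Big(\sum_{i=1}^D(1-q_i^2)u_i^2\Big)^{-1/2}.
\end{equation}
This extends to $\|Q\|=1$ by applying it to $\lambda Q$ and letting $\lambda\uparrow1$.

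The variable $b_j=u_1^2+\cdots+u_j^2$ satisfies $\E\,b_j^{-1}=(D-2)/(j-2)$. It is independent of the ratios $u_i^2/b_j$, $i\le j$, each of which has mean $1/j$. Keeping only the terms $i\le j$ and using convexity, the integrand of (\ref{2.9}) is at most
\[
b_j^{-1/2}\sum_{i\le j}\frac{u_i^2}{b_j}(1-q_i^2)^{-1/2}.
\]
Taking the expectation gives (i).

For (ii), put $j=\lfloor\sigma\rfloor$. The vector $(1-q_i^2)_i$ dominates, entry by entry, a convex combination of $0$--$1$ vectors with exactly $j$ ones. The right side of (\ref{2.9}) is a decreasing, convex and symmetric function of this vector. It is therefore at most $\E\,b_j^{-1/2}\le((D-2)/(j-2))^{1/2}$.

For (iii), use the Cauchy--Schwarz inequality with $\E(\det A)^2=D!$ and $\E|\det A|=2^{D/2}\Gamma(\frac{D+1}2)/\sqrt\pi$. This gives $R_D\le\sqrt\pi\,\Gamma(\frac D2+1)/\Gamma(\frac{D+1}2)\le(\pi(D+1)/2)^{1/2}$.
\end{proof}

\section{The second moment}\label{S3}
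\subsection{Two-point formula}

Return to the general setting of (\ref{1.3}). Let $x,y$ be independent points of $M$, each distributed by normalised volume, and write $\langle\cdot\rangle$ for the average over them. Let $P_x$ be the orthogonal projection onto $T_xM$, and put
\begin{equation}\label{3.1}
\rho=x\cdot y,\qquad v=|P_xy|^2,\qquad
\alpha_x^2=1-\frac{|P_xy|^2}{1-\rho^2},\qquad
\alpha_y^2=1-\frac{|P_yx|^2}{1-\rho^2}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\{x,y\}^\perp$. When $\alpha_x\alpha_y\ne0$, the spaces $\Pi T_xM$ and $\Pi T_yM$ have dimension $D$. Choose $N\times D$ matrices $E_x,E_y$ whose columns are orthonormal bases of them, and set $Q=E_x^TE_y$.

\begin{prop}\label{P3.1}
With the integrand taken as zero when $\alpha_x\alpha_y=0$, we have
\begin{equation}\label{3.2}
\frac{\E Z(Z-1)}{\mu^2}=\Big\langle(1-\rho^2)^{-D/2}\,\alpha_x\alpha_y\,R_D(Q)\Big\rangle.
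\end{equation}
\end{prop}

\begin{proof}
Realise $W$ as the kernel of a $D\times N$ standard Gaussian matrix $G$. The Kac--Rice formula \cite[Ch.~6]{AW09} for the field $Gx$ on $M$ gives $2\mu=|M|(2\pi)^{-D/2}\E|\det A|$.

Now apply the same formula to the field $(Gx,Gy)$ on $\{(x,y)\in M^2:y\ne\pm x\}$. It is smooth with nondegenerate Gaussian values, and by Sard's theorem its zeros are almost surely regular. It has $4Z(Z-1)$ zeros, and its density at the origin is $(2\pi)^{-D}(1-\rho^2)^{-D/2}$. Conditionally on $Gx=Gy=0$, the matrix $G$ is distributed as $G\Pi$.

On $T_xM$ the map $\Pi$ removes the component along the unit vector $(y-\rho x)/\sqrt{1-\rho^2}$. It therefore multiplies $D$-dimensional volume by $\alpha_x$, and similarly at $y$. The conditional Jacobian is thus $\alpha_x\alpha_y|\det GE_x||\det GE_y|$. The pair $(GE_x,GE_y)$ has the law of $(A,B)$ in (\ref{2.1}). Dividing by $(2\mu)^2$ gives (\ref{3.2}).
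\end{proof}

\subsection{Rank one tensors}

Here $M=\{x_1\otimes\cdots\otimes x_k:|x_i|=1\}$, and we write $d_i=n_i-1$. The quotient $M/\pm$ is isometric to the product of the real projective spaces of dimensions $d_i$. Hence
\begin{equation}\label{3.3}
\mu=\pi^{(k-1)/2}\,\frac{\Gamma((D+1)/2)}{\prod_{i=1}^k\Gamma(n_i/2)}.
\end{equation}

\begin{prop}\label{P3.2}
For $D\ge8$ and $k\le D/2$ we have, with an absolute implied constant,
\begin{equation}\label{3.4}
\E Z(Z-1)\le\Big(1+{\rm O}\Big(\frac{k\log D}D\Big)\Big)\mu^2.
\end{equation}
\end{prop}

\begin{proof}
The variables $t_i=(x_i\cdot y_i)^2$ are independent with laws ${\rm Beta}(\frac12,\frac{d_i}2)$. Put $s_i=\prod_{j\ne i}t_j$. Then $\rho^2=s_it_i$ for each $i$, and $|P_xy|^2=|P_yx|^2=\sum_j(1-t_j)s_j$. Since $\sum_{j\ne i}(t_j^{-1}-1)\ge\sum_{j\ne i}(1-t_j)\ge1-s_i$, we have
\[
v=s_i(1-t_i)+s_it_i\sum_{j\ne i}(t_j^{-1}-1)\ge s_i(1-s_it_i).
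\]
By (\ref{3.1}) it follows that
\begin{equation}\label{3.5}
\alpha_x\alpha_y\le1-s_i\qquad(i=1,\dots,k).
\end{equation}

We next identify most of the singular values of $Q$. Let $L_i$ be the plane spanned by $x_i,y_i$, and let $e$ run through an orthonormal basis of $L_i^\perp$. Replacing the $i$-th factor of $x$, or of $y$, by $e$ gives a unit tangent vector at that point. These two vectors have squared inner product $s_i$, and they lie in $L_1\otimes\cdots\otimes e\otimes\cdots\otimes L_k$. For different pairs $(i,e)$ these spaces are mutually orthogonal. They are also orthogonal to $L_1\otimes\cdots\otimes L_k$, which contains $x$, $y$ and the other $k$ tangent directions at each point.

So the singular values of $Q$ include $\sqrt{s_i}$, repeated $d_i-1$ times, for each $i$. This accounts for $D-k$ of them. Corollary \ref{C2.1}(i) with $j=D-k$, together with (\ref{3.2}) and (\ref{3.5}), gives
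\begin{equation}\label{3.6}
\frac{\E Z(Z-1)}{\mu^2}\le\Big(\frac{D-2}{D-k-2}\Big)^{1/2}\sum_{i:\,d_i\ge2}\frac{d_i-1}{D-k}\,I_i,
\qquad I_i=\Big\langle\frac{(1-s_i)^{1/2}}{(1-s_it_i)^{D/2}}\Big\rangle.
\end{equation}

Fix $i$, drop the index, and put $p=D-d\ge1$. The substitution $t=w/(1-s+sw)$ maps $(0,1)$ to itself and satisfies
\[
\frac{(1-s)^{1/2}}{(1-st)^{D/2}}\,t^{-1/2}(1-t)^{d/2-1}\,dt
=\Big(1+\frac{sw}{1-s}\Big)^{(p-1)/2}w^{-1/2}(1-w)^{d/2-1}\,dw.
\]
The first factor on the right is nondecreasing in $s$. Moreover $s$ is stochastically smaller than a ${\rm Beta}(\frac12,\frac p2)$ variable. This follows by induction from two facts: a product of independent ${\rm Beta}(a,b)$ and ${\rm Beta}(a+b,c)$ variables is ${\rm Beta}(a,b+c)$, and ${\rm Beta}(a,c)$ is stochastically smaller than ${\rm Beta}(a+b,c)$. Consequently
\begin{equation}\label{3.7}
I_i\le\frac{\E\,h_p(w)}{h_p(0)},\qquad
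h_p(w)=\int_0^1\frac{(1-s+sw)^{(p-1)/2}}{\sqrt{s(1-s)}}\,ds,\qquad
w\sim{\rm Beta}(\tfrac12,\tfrac d2).
\end{equation}
In Appendix A we show that this ratio is at most $1+{\rm O}(d^{-1}\log d)$, uniformly in $d\ge2$ and $p\ge1$. The weights in (\ref{3.6}) sum to one, and (\ref{3.4}) follows.
\end{proof}

\begin{remark}
For $k=2$ with $n_1$ fixed and $n_2$ large, each of the three factors in (\ref{3.2}) differs from 1 by an amount of order one, and their effects cancel in (\ref{3.7}). A bound on $R_D$ that lost a constant factor would give only $\Pr(Z>0)\ge c$. This is why the exact prefactor in (\ref{2.7}) is needed.
\end{remark}

\section{Minimal submanifolds}\label{S4}
\subsection{A general criterion}

Put $\theta=D/N$ and $\tau=D^{-1}\Tr P_xP_y$. As a function of $x\in M$, the overlap $\rho$ has gradient $P_xy$. If $M$ is minimal in the sphere, then also $\Delta_M\rho=-D\rho$. When there is no boundary term, integration by parts then gives
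\begin{equation}\label{4.1}
\langle\psi'(\rho)\,v\rangle=D\,\langle\rho\,\psi(\rho)\rangle
\qquad\text{for all Lipschitz }\psi:[-1,1]\to\R.
\end{equation}

\begin{prop}\label{P4.1}
Consider a sequence of manifolds $M$ which satisfy (\ref{4.1}), with $D\to\infty$ and $\theta\le1-2\eta$ for a fixed $\eta>0$. Suppose that for each $\epsilon>0$ there is $c>0$ such that, for $D$ large,
\begin{equation}\label{4.2}
\Pr(|v-\theta|>\epsilon)+\Pr(|\tau-\theta|>\epsilon)\le e^{-c\sqrt D}.
\end{equation}
Then $\mu\to\infty$ and $Z/\mu\to1$ in $L^2$.
\end{prop}

\begin{proof}
Fix $0<\epsilon<\eta$, and write
\[
\theta'=\theta+\epsilon\le1-\eta,\qquad\xi=\sqrt D\rho,\qquad L=\log D,\qquad f(\rho)=(1-\rho^2)^{-D/2}.
\]
Call a pair $(x,y)$ good if $|P_xy|^2$, $|P_yx|^2$ and $\tau$ are all within $\epsilon$ of $\theta$. The other pairs have total probability $\beta\le2e^{-c\sqrt D}$. Note that $f=(1+o(1))e^{\xi^2/2}$ uniformly for $|\xi|\le L$.

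We first bound the even function $m(\lambda)=\langle e^{\lambda\xi}\rangle$. By (\ref{4.1}), $m'(\lambda)=\lambda\langle ve^{\lambda\xi}\rangle$. As $v\le1$, this gives $m(\lambda)\le e^{\lambda^2/2}$. Separating the good pairs and using the Cauchy--Schwarz inequality on the rest, we get $m'\le\lambda\theta'm+\lambda\beta^{1/2}e^{\lambda^2}$ for $\lambda\ge0$. Since $\beta^{1/2}e^{4L^2}\to0$, integration yields
\begin{equation}\label{4.3}
m(\lambda)\le(1+o(1))\,e^{\theta'\lambda^2/2}\qquad\text{uniformly for }|\lambda|\le2L.
\end{equation}

Consider the part of (\ref{3.2}) with $|\xi|\le L$. For such $\xi$, and $g$ a standard Gaussian variable,
\[
\E[e^{g\xi};|g|\le2L]=e^{\xi^2/2}\Pr(|g+\xi|\le2L)\ge e^{\xi^2/2}\Pr(|g|\le L).
\]
Averaging over $(x,y)$ and using (\ref{4.3}) gives $\langle f;|\xi|\le L\rangle\le(1+o(1))(1-\theta')^{-1/2}$.

For a good pair $\alpha_x\alpha_y\le1-\theta+\epsilon$. The spaces $T_xM$ and $\Pi T_xM$ share a subspace of dimension $D-1$, so the projections onto them differ by at most 2 in trace norm. The same holds at $y$, and so $\Tr QQ^T\le D\tau+4$. By Corollary \ref{C2.1}(ii), $R_D(Q)\le(1+o(1))(1-\theta')^{-1/2}$ for good pairs. By Corollary \ref{C2.1}(iii), the other pairs contribute ${\rm O}(\sqrt D\,e^{L^2/2}\beta)=o(1)$. Altogether the region $|\xi|\le L$ contributes at most
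\begin{equation}\label{4.4}
\frac{1-\theta+\epsilon}{1-\theta-\epsilon}+o(1)\le1+\frac{2\epsilon}\eta+o(1).
\end{equation}

For $|\xi|>L$ we follow the proof of the monotonicity formula for minimal submanifolds. Let $\chi(\rho)$ be the continuous piecewise linear function which is 0 up to $\xi=L-1$, equals 1 from $\xi=L$ to $\rho=1-2\omega$, and is 0 from $\rho=1-\omega$ on. Here $\omega>0$ is small. Since $D\rho f-f'v=D\rho f\alpha_x^2$, the choice $\psi=f\chi$ in (\ref{4.1}) gives
\[
D\langle\rho f\alpha_x^2\chi\rangle=\langle f\chi'v\rangle.
\]
Fix $y$, and let $x\in M$ be at a small angle $\varphi$ from it. Then $f\sim\varphi^{-D}$, $v\sim\varphi^2$ and $|d\rho|\sim\varphi\,d\varphi$, while the volume element is asymptotic to $|S^{D-1}|\varphi^{D-1}d\varphi$. So the integral of $f|\chi'|v$ over the set of $x$ where $\chi'<0$ tends to $|S^{D-1}|$ as $\omega\to0$. By Fatou's lemma,
\begin{equation}\label{4.5}
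D\langle\rho f\alpha_x^2;\xi>L\rangle+\frac{|S^{D-1}|}{|M|}
\le(1+o(1))\sqrt D\,e^{L^2/2}\Pr(\xi\ge L-1).
\end{equation}

Use (\ref{4.3}) with $\lambda=(1+\eta)L$, noting that $\theta'(1+\eta)\le1$. This gives
\[
\Pr(\xi\ge L-1)\le(1+o(1))\,e^{-(1+\eta)L^2/2+2L}.
\]
Hence the right side of (\ref{4.5}) tends to zero faster than any power of $D$. The second term on the left shows that $\mu\to\infty$, because $|S^D|\le\pi|S^{D-1}|$. The first term shows that $\langle f\alpha_x^2;\xi>L\rangle=o(D^{-1/2})$. Now use $2\alpha_x\alpha_y\le\alpha_x^2+\alpha_y^2$, the symmetries $x\leftrightarrow y$ and $y\mapsto-y$, and Corollary \ref{C2.1}(iii). They show that the region $|\xi|>L$ contributes $o(1)$ to (\ref{3.2}).

Since $\epsilon$ in (\ref{4.4}) is arbitrary, $\limsup\E Z(Z-1)/\mu^2\le1$. The conclusion follows from
\begin{equation}\label{4.6}
\E\Big(\frac Z\mu-1\Big)^2=\frac{\E Z(Z-1)}{\mu^2}-1+\frac1\mu.\qedhere
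\end{equation}
\end{proof}

\subsection{Proof of Proposition \ref{P1.2}(b)}

Here $\theta\le1-\delta^2$ and $2n-2\le D\le n^2$. It remains to check (\ref{4.1}) and (\ref{4.2}).

We recall why $M$ is minimal. Its normal space in the sphere at $x$ is $\{z:x^Tz=0,\ zx^T=0\}$. Let $O$ be the orthogonal matrix equal to $1$ on the range of $x$ and to $-1$ on the orthogonal complement. The isometry $z\mapsto Oz$ preserves $M$, fixes $x$ and acts as $-1$ on the normal space. So the mean curvature vector at $x$ vanishes.

For $r=1$, $M$ is compact and (\ref{4.1}) follows. For $r>1$, the singular values $\sigma_1\ge\cdots\ge\sigma_r$ of $x$ have density proportional to $\prod_i\sigma_i^{2(n-r)}\prod_{i<j}(\sigma_i^2-\sigma_j^2)$ on the unit sphere of $\R^r$. The set $\{\sigma_r\le2\omega\}$ therefore has volume ${\rm O}(\omega^3)$ as $\omega\to0$ with $n$ fixed. Integrate by parts with a cutoff which is 0 for $\sigma_r\le\omega$, is 1 for $\sigma_r\ge2\omega$, and has gradient ${\rm O}(1/\omega)$. Letting $\omega\to0$ gives (\ref{4.1}).

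For (\ref{4.2}), the law of $(x,y)$ is unchanged if $y$ is replaced by $gy=UyV^T$, with $U,V$ independent and Haar distributed on $SO(n)$. For fixed $x,y$ consider the functions of $(U,V)$ given by
\[
v=|P_x\,gy|^2,\qquad\tau=D^{-1}\Tr(P_x\,gP_yg^{-1}).
\]
For $n\ge3$ the group acts irreducibly on $\R^{n\times n}$, so both have mean $D/N=\theta$. When $g$ is changed to $g'$, each changes by at most $2\|g-g'\|\le2(\|U-U'\|+\|V-V'\|)$. Thus both are Lipschitz in the Hilbert--Schmidt metric, with an absolute constant. For such functions, a deviation $\epsilon$ from the mean has probability at most $2e^{-c\epsilon^2n}$ with $c>0$ absolute \cite[Th.~5.17]{Me19}. As $n\ge\sqrt D$, this gives (\ref{4.2}), and Proposition \ref{P4.1} applies.\hfill$\square$

\subsection{Proof of Proposition \ref{P1.2}(a)}

We begin with the size of $\mu$. Put $n=n_k$ and $D'=D-(n-1)$. If $D'\le2$, then (\ref{1.1}) and (\ref{3.3}) give
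\begin{equation}\label{4.7}
\begin{array}{c|ccc}
(n_1,\dots,n_k)&(2,n)&(3,n)&(2,2,n)\\\hline
\mu&\sim\sqrt{\pi n/2}&n&\pi n/2\\
\ell_0&n&2n-1&3n-1
\end{array}
\end{equation}
In all other cases $\mu$ is much larger than $\ell_0$.

\begin{prop}\label{P4.2}
There is an absolute constant $c>0$ such that $\mu\ge c\sqrt D\,N$ whenever $D'\ge3$.
\end{prop}

\begin{proof}
Formula (\ref{3.3}) still makes sense when some $n_i$ equal 1. For $(1,\dots,1,n)$ it gives $\mu/N=1/n$. Pass from this format to $(n_1,\dots,n_k)$ in $D'$ steps, each raising one entry by 1.

Suppose a step raises an entry from $a$ to $a+1$, and the dimension from $D_*-1$ to $D_*$. Then $a<n\le D_*$. The step multiplies $\mu$ by $\gamma(D_*)/\gamma(a)$, where $\gamma(a)=\Gamma(\frac{a+1}2)/\Gamma(\frac a2)$. As $\gamma(a)/\sqrt a$ is increasing, $\mu/N$ is multiplied by at least
\[
\frac{\sqrt{aD_*}}{a+1}\ge\frac12\sqrt{\frac{D_*}a}.
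\]
In each of the first three steps $a\le3$, so the factor is at least $\frac12\sqrt{n/3}$. This settles $D'=3$, where $D=n+2$. In every later step $D_*\ge a+3$, so the factor on the left is at least 1. If $D'>3$, the last step has factor at least $\frac12\sqrt{D/n}$. Multiplying these bounds gives the result.
\end{proof}

So $\mu\to\infty$ in every case. By passing to subsequences, we may assume that either $k\le\sqrt D$ throughout or $k>\sqrt D$ throughout. In the first case, (\ref{3.4}) and (\ref{4.6}) give $Z/\mu\to1$ in $L^2$.

In the second case we use Proposition \ref{P4.1}. The manifold $M$ is compact and locally isometric to a product of spheres. On it $\rho=\prod_i(x_i\cdot y_i)$ satisfies $\Delta_M\rho=-D\rho$, so (\ref{4.1}) holds. The group $\prod_iO(n_i)$ acts irreducibly on $\R^N$, and hence $\langle v\rangle=\langle\tau\rangle=\theta\le D\,2^{-\sqrt D}$. Markov's inequality now gives (\ref{4.2}).\hfill$\square$

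\section{Consequences for tensor rank and matrix recovery}\label{S5}
\subsection{Proof of Proposition \ref{P1.1}}

Let $Z$ be the count (\ref{1.3}) for the span of the first $\ell_0$ slices of $\mathcal T$. By Appendix B, the following hold almost surely:
\begin{align}
\ell=\ell_0:&\qquad\rank\mathcal T=\ell_0\ \text{ if and only if }\ Z\ge\ell_0,\label{5.1}\\
\ell>\ell_0:&\qquad\rank\mathcal T=\ell\ \text{ if }\ Z\ge1.\label{5.2}
\end{align}
By Proposition \ref{P1.2}(a), $Z\ge1$ with probability tending to one. This settles all formats with $\ell>\ell_0$.

Let $\ell=\ell_0$. If $D'\ge3$, then $\mu/\ell_0\to\infty$ by Proposition \ref{P4.2}. So $Z\ge\ell_0$, and the rank is $\ell_0$, with probability tending to one.

The formats with $\ell=\ell_0$ and $D'\le2$ are exactly those in (\ref{1.2}). By (\ref{4.7}), $\mu/\ell_0$ tends to $0$, $1/2$ and $\pi/6$ respectively. Each limit is less than 1, so with probability tending to one $1\le Z<\ell_0$. On this event the rank exceeds $\ell_0$ by (\ref{5.1}). Now append one more independent Gaussian slice. This cannot lower the rank, and by (\ref{5.2}) the enlarged tensor has rank $\ell_0+1$. Hence $\rank\mathcal T=\ell_0+1$.\hfill$\square$

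\begin{remark}${}$\\
1.~For fixed $k$ and $D'\ge2$ we have $1/\mu={\rm O}(1/D)$. Chebyshev's inequality with (\ref{3.4}) and (\ref{4.6}) then shows that the exceptional probability in Proposition \ref{P1.1} is ${\rm O}(D^{-1}\log D)$.\\
2.~The result extends a little below $\ell_0$. Let $D'\ge3$ and $\ell=\ell_0-j$ with $0\le j<N/(D+1)$. The tensors of complex rank less than $\ell_0$ lie in a variety of dimension at most $(\ell_0-1)(D+\ell)<N\ell$. Deleting slices cannot raise the rank. So with probability tending to one the real and complex ranks both equal $\ell_0$.
\end{remark}

\subsection{Proof of Corollary \ref{C1.1}}

It is enough to take $m=4nr-4r^2-1$. This is the value of $D$ in Proposition \ref{P1.2}(b) for rank $2r\le(1-2\delta)n$. With probability tending to one, the kernel of $\mathcal A$ therefore contains a matrix of rank $2r$. Write this matrix as $X-Y$ with $X,Y$ of rank $r$. Then $X\ne Y$ and $\mathcal AX=\mathcal AY$.\hfill$\square$

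\appendix
\section*{Appendix A}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

We show that the ratio in (\ref{3.7}) is at most $1+{\rm O}(d^{-1}\log d)$ for $d\ge2$. All implied constants are absolute. For $p=1$ the function $h_p$ is constant and there is nothing to prove.

For $p=2$ we have $h_2(0)=2$. Since $1-s+sw\ge w$,
\[
h_2(w)-2\le\int_0^1\frac{w\,ds}{\sqrt{1-s}\,(\sqrt w+\sqrt{1-s})}=2w\log(1+w^{-1/2}).
\]
The right side has the form $wF(1/w)$ with $F$ concave, so it is concave in $w$. As $\E w=1/(d+1)$, Jensen's inequality gives the claim.

For $p\ge3$ put $\nu=(p-1)/2\ge1$. Then $h_p(0)=B(\frac12,\frac p2)$ is of exact order $\nu^{-1/2}$. For $w\le\frac12$,
\[
h_p'(w)\le\nu\int_0^1\sqrt{\frac s{1-s}}\,e^{-(\nu-1)s/2}\,ds={\rm O}(\nu^{-1/2}),
\]
while for all $w<1$,
\[
h_p(w)\le\int_0^1\frac{e^{-\nu(1-w)s}}{\sqrt{s(1-s)}}\,ds={\rm O}\big(\nu^{-1/2}(1-w)^{-1/2}\big).
\]
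Together these give $h_p(w)/h_p(0)\le1+{\rm O}(w(1-w)^{-1/2})$ on $(0,1)$. Finally,
\[
\E\,w(1-w)^{-1/2}=\frac{B(\frac32,\frac{d-1}2)}{B(\frac12,\frac d2)}={\rm O}(1/d).
\]

\section*{Appendix B}
\renewcommand{\thesection}{B}
\setcounter{equation}{0}

We verify (\ref{5.1}) and (\ref{5.2}). For $k=2$ this reduction is in \cite{BER25}; see also \cite{Fr12}. In both statements, $\rank\mathcal T=\ell$ means that $W$ is spanned by its real rank one elements.

The complex Segre variety $\Sigma\subset\mathbb P^{N-1}$ is smooth and irreducible of dimension $D$, and it lies in no hyperplane. Let $\Lambda$ be a general linear space of projective dimension $\ell-1$. We use two classical facts.

If $\ell>\ell_0$, then $\Sigma\cap\Lambda$ is smooth and irreducible of dimension $\ell-\ell_0$, and it spans $\Lambda$. This follows from Bertini's theorem and \cite[Prop.~18.10]{Ha92}. If $\ell=\ell_0$, then $\Sigma\cap\Lambda$ is finite, and any $\ell_0$ of its points are linearly independent. This is the general position theorem \cite[Ch.~III, \S1]{ACGH85}, applied to the curve obtained for $\ell=\ell_0+1$.

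The exceptional $\Lambda$ lie in a proper subvariety of the complex Grassmannian, which meets the real Grassmannian in a null set. So both facts hold almost surely for the complexification of $W$.

The second fact gives (\ref{5.1}) at once. For (\ref{5.2}), the condition $Z\ge1$ provides a real point of $\Sigma\cap\Lambda$, and this point is smooth. An irreducible variety defined over $\R$ with a smooth real point has Zariski dense real points. These therefore span $\Lambda$, as required.

\end{document}
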